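\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\smallskip}

\begin{document}

\title{Rounding of the first-order transition in the $d=3$
random-bond Blume-Capel model: Exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The influence of bond randomness on the order of the phase transition
of the ferromagnetic Blume-Capel model is studied by rigorous methods.
Let the couplings be independent, bounded, and either zero or at least
$J_-$. We prove that wherever $e^{\Delta/T}<1+\cosh(J_-/T)$ there is no
latent heat, no jump of the vacancy density, and no coexistence of
paramagnetic and ferromagnetic phases, and that the correlation length
is infinite on the phase boundary. On the simple cubic lattice, with
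mean coupling one and bond concentration $p_c<p\le 0.259$, the result
holds at every temperature and for every crystal field on the
first-order line of the pure model, while an ordered phase survives.
This proves the disorder-induced rounding of that line in three
dimensions, which had been supported by simulations and approximate
arguments. In the smaller region $e^{\Delta/T}\le 2\cosh(J_-/2T)$ we
show that the model is exactly an Ising ferromagnet with short-range
disorder. We do not compute critical exponents.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Quenched randomness can change both the exponents and the order of a
phase transition. The first effect is governed by the Harris
criterion~\cite{harris}. For the second, Aizenman and Wehr~\cite{aw}
proved that in $d\le2$ arbitrarily weak randomness removes the
discontinuity of the conjugate density. In $d>2$ the same rounding is
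expected above a threshold amount of disorder~\cite{imry,hui,cardy}, and
simulations of diluted Potts models support this~\cite{potts}. The
argument of Ref.~\cite{aw} does not extend to $d=3$. Expansions for
strong disorder, which show that large random fields destroy the Ising
transition~\cite{fi}, do not apply either, because under bond
randomness a symmetry-breaking transition survives.

The Blume-Capel (BC) model~\cite{bc} is a standard test of these ideas,
since its phase boundary has a continuous and a first-order segment.
Malakis, Berker, Fytas, and Papakonstantinou~\cite{mbfp} simulated it on
the simple cubic lattice with bimodal bonds and linear sizes up to $44$.
At crystal field $\Delta=1$ they obtained exponents compatible with the
random Ising model (RIM). At $\Delta=2.9$, inside the first-order regime
of the pure model, they found a second-order transition and proposed a
new universality class for it, while cautioning that corrections to
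scaling could not be excluded. A similar proposal in $d=2$~\cite{m09}
was later attributed to crossover effects~\cite{f18}. Rounding by random
crystal fields has been derived on the complete graph~\cite{sumedha}. To
our knowledge, the disappearance of the first-order line has not been
proved for any three-dimensional random-bond version of the model.

In this paper we give such a proof. It covers the whole first-order
range of crystal fields at once, for a bimodal distribution whose weak
bonds vanish, with the same normalization of the mean coupling as in
Ref.~\cite{mbfp}. The proof has two steps. First, every sufficiently
extended connected set of spins has the Lee-Yang property, and keeps it
under small even perturbations. Second, one particular perturbation
would turn zero-field phase coexistence into a jump of the magnetization
at a positive field, which the Lee-Yang property forbids. We also
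address universality, in a smaller region, by an exact mapping onto a
RIM.

The closest rigorous work is the following. For $\Delta\le T\ln2$ the BC
model is a ferromagnetic Ising model on a doubled lattice, by a
construction of the type introduced by Griffiths~\cite{griffiths}.
Gunaratnam, Krachun, and Panagiotis~\cite{gkp} used this to prove
continuity of the pure transition in that range. They also used a
Lee-Yang-type theorem to compare boundary conditions in $d=2$. That
strong bonds can induce the Lee-Yang property for $\Delta>T\ln2$ was
discovered by Kozitsky and developed in
Refs.~\cite{koz}. What we need in addition is a version that holds on
irregular graphs, reaches $\Delta=J_-$ at low temperature, and is stable
under perturbations. For the pure Ising model, absence of coexistence is
due to Bodineau~\cite{bodineau} and Raoufi~\cite{raoufi}, whose methods
differ from ours. The recent continuity theorem of Wu and
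Yang~\cite{wy} concerns homogeneous random-cluster models with $1<q<2$.

Section~\ref{sec:2} defines the model and collects the tools.
Section~\ref{sec:3} gives the mapping onto a RIM. Section~\ref{sec:4}
states and proves the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:5} summarizes what is established and what remains
open.

\section{Model, correlation inequalities, and Lee-Yang scheme}
\label{sec:2}

\subsection{The random-bond Blume-Capel model}
\label{sec:2a}

On $\mathbb Z^d$, $d\ge2$, the Hamiltonian is
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}s_is_j+\Delta\sum_i s_i^2,
\qquad s_i\in\{-1,0,1\}.
\end{equation}
The couplings are independent and identically distributed, with values
in $\{0\}\cup[J_-,J_+]$, where $0<J_-\le J_+<\infty$. A bond is
\emph{present} if $J_{ij}>0$, which has probability $p$. Connectivity
always refers to present bonds, and $p_c$ is the bond percolation
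threshold. We set $k_B=1$ and
\begin{equation}
K=J_-/T,\qquad y=e^{\Delta/T}.
\end{equation}
Up to a constant, the Boltzmann weight is
$\prod_i y^{1-s_i^2}\prod_{\langle ij\rangle}e^{J_{ij}s_is_j/T}$.

The distribution of Ref.~\cite{mbfp} has $p=1$ and two equally likely
values of mean one and ratio $r$. For the ex-first-order regime we use
the diluted bimodal distribution
\begin{equation}
\label{eq:dil}
P(J_{ij})=p\,\delta(J_{ij}-1/p)+(1-p)\,\delta(J_{ij}),
\end{equation}
which also has mean one. In $d=3$ the pure model, $p=1$, has a
first-order transition for $\Delta_t<\Delta<3$, with
$\Delta_t\simeq2.848$~\cite{deng}, and $p_c\simeq0.2488$~\cite{lz}.
These two numerical values serve only to locate our results in the phase
diagram. They are not used in any proof.

Let $\Lambda_L=[-L,L]^d$. We write $\langle\cdot\rangle^0_\Lambda$ and
$\langle\cdot\rangle^\pm_\Lambda$ for the states in which the spins
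outside $\Lambda$ equal $0$ (free boundary) or $\pm1$. Disorder averages
are denoted by $[\cdot]_{av}$. We use two standard facts.

(G) By the Griffiths-Ginibre inequalities~\cite{ginibre}, expectations
of monomials in the spins increase with the couplings and with
nonnegative fields, and decrease with $\Delta$. As $\Lambda$ grows they
increase in $\langle\cdot\rangle^0_\Lambda$ and decrease in
$\langle\cdot\rangle^+_\Lambda$. The limits are Gibbs states $\mu^0_J$
and $\mu^+_J$.

(F) The model is stochastically monotone in the boundary
spins~\cite{holley,georgii}. The state $\mu_J^+$ is extremal and
dominates every Gibbs state. Hence a Gibbs state with the same one-point
functions as $\mu_J^+$ equals $\mu_J^+$.

The order parameter is $m=[\mu^+_J(s_0)]_{av}$. The \emph{phase
boundary} is the boundary of the set $\{m>0\}$ in the half-plane $T>0$
of the variables $(T,\Delta)$. A \emph{covariant Gibbs state} is a
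measurable family $\nu_J$ of Gibbs states that commutes with lattice
translations. Examples are $\mu^0_J$ and $\mu^\pm_J$.

We first check that a transition exists. The argument adapts the one for
diluted Ising models~\cite{accn}.

\begin{proposition}
\label{prop:order}
(a) If $p(1-e^{-2J_+/T})<p_c$, then $m=0$.
(b) If $p>p_c$ and $\Delta<J_-$, then $m>0$ for all small $T$.
\end{proposition}

\begin{pf}
Given the set of occupied sites ($s_i\ne0$), the spins form an Ising
model. Its Fortuin-Kasteleyn bonds dominate independent bonds of density
$\tanh K$, and are dominated by independent bonds of density
$1-e^{-2J_+/T}$, on the present bonds between occupied
sites~\cite{accn}. The magnetization is the probability of a connection
to the boundary. This proves (a).

For (b), choose $n\ge2$ with $(n-1)J_->n\Delta$, and let $L\ge n$. If
the component of the origin in $\Lambda_L$ reaches the boundary, it has
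at least $n$ sites. Split it into trees with between $n$ and
$N=(2d+1)n$ sites. To do so, repeatedly cut from a rooted spanning tree
a smallest descendant subtree with at least $n$ sites, and join the
final remainder to an adjacent piece.

Consider one such tree in isolation, with $k$ sites and couplings $J_-$.
Vacating a proper subset $A$ of its sites removes at least $|A|$ bonds.
Vacating all of them removes $k-1$ bonds. Both operations raise the
energy. The probability that the tree contains a vacancy is therefore at
most some $\delta(T)$, with $\delta(T)\to0$ as $T\to0$.

In the full system, the odds that $i$ is occupied, given the other
occupation variables, are
$2y^{-1}\langle\cosh(\sum_jJ_{ij}s_j/T)\rangle$. The expectation is in
the Ising model on the other occupied sites. By (G) these odds increase
with the occupied set, the couplings, and the boundary field. Holley's
criterion~\cite{holley,gg} shows that the occupied set dominates that of
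the isolated trees.

Mark each half-bond independently with probability
$\eta=\delta^{1/(2dN)}$. We can couple the marks so that an isolated
tree contains a vacancy only if all half-bonds at its sites are marked.
Thus $m$ is at least the percolation probability at bond density
$p(1-\eta)^2\tanh K$. This density exceeds $p_c$ for small $T$.
\end{pf}

\subsection{Review of the Lee-Yang scheme}
\label{sec:2b}

A \emph{weight} on a finite set $U$ is a function $w>0$ on
$\{-1,0,1\}^U$ with $w(-s)=w(s)$. Its partition function in fields $h_i$
is $e^{\sum_ih_i}P_w(z)$, where $z_i=e^{-h_i}$ and
\begin{equation}
P_w(z)=\sum_s w(s)\prod_{i\in U}z_i^{1-s_i}.
\end{equation}
We call $w$ \emph{Lee-Yang} (LY)~\cite{ly} if $P_w$ has no zero in the
open unit polydisc. Put $q(s)=2-s^2$. The three lemmas below are
versions of known results, and we include their proofs.

\begin{lemma}
\label{lem:comp}
If $w_1$ on $U_1$ and $w_2$ on $U_2$ are LY, then so is
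$w_1w_2/\prod_{i\in U_1\cap U_2}q(s_i)$.
\end{lemma}

\begin{pf}
The Grace-Walsh-Szeg\H{o} theorem~\cite{bb} says that a polynomial of
degree at most two without zeros in the open unit disc has none in the
open bidisc after the substitution $z\to(u_1+u_2)/2$, $z^2\to u_1u_2$.
Asano's lemma~\cite{asano} says that if $a+bu+cv+duv\ne0$ for
$|u|,|v|<1$, then $a+dz\ne0$ for $|z|<1$.

Multiply $P_{w_1}$ and $P_{w_2}$ in separate variables. At each common
site make the substitution in both variables, contract the two pairs
$(u_1,v_1)$ and $(u_2,v_2)$, and set the two resulting variables equal
to $z_i$. The terms that survive have equal spins in the two factors. A
vacancy acquires the factor $1/2$.
\end{pf}

The next criterion is in the spirit of Suzuki and Fisher~\cite{sf} and
Ruelle~\cite{ruelle}. Choose a root $o\in U$ and write
$P_w=A+z_oB+z_o^2C$, with $A,B,C$ independent of $z_o$. For $\gamma>0$
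set
\begin{equation}
\Phi_\gamma=A+z_oB/\gamma,\qquad
\Phi^*_\gamma=z_o^2C+z_oB/\gamma .
\end{equation}
Since $w$ is even, with $\pi=\prod_{i\in U}z_i$ we have
\begin{equation}
\label{eq:sym}
z_o^2C(z)=\pi^2A(1/z),\qquad z_o^2B(z)=\pi^2B(1/z).
\end{equation}

\begin{lemma}
\label{lem:crit}
If $\Phi_\gamma$ has no zero in the closed unit polydisc, then
$|\Phi^*_\gamma|\le|z_o||\Phi_\gamma|$ there. If this holds with
$\gamma=2$, then $w$ is LY, and so is every weight sufficiently close to
$w$.
\end{lemma}

\begin{pf}
By Eq.~(\ref{eq:sym}), $\Phi^*_\gamma(z)=\pi^2\Phi_\gamma(1/z)$. The
holomorphic function $\Phi^*_\gamma/(z_o\Phi_\gamma)$ thus has modulus
one on the torus $|z_i|=1$, and the maximum principle applies. For
$\gamma=2$ we get $P_w=\Phi_2+\Phi_2^*\ne0$ when $|z_o|<1$. Having no
zero on a compact set is an open condition on $w$.
\end{pf}

We call $w$ \emph{strictly LY} if, for some root, $\Phi_2$ has no zero
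in the closed polydisc. The following consequences of the LY property
are of the type derived by Newman~\cite{newman}.

\begin{lemma}
\label{lem:cons}
Let $w$ be LY, let $g_i\ge0$, and put $X=\sum_ig_is_i$.

(a) $\ln\langle e^{hX}\rangle_w$ is a concave function of $h^2$ for
$h\ge0$.

(b) For every site $o$,
$\langle s_oe^X\rangle_w/\langle e^X\rangle_w\le\langle s_oX\rangle_w$.
\end{lemma}

\begin{pf}
By continuity we may assume that all $g_i>0$. The function
$\langle e^{hX}\rangle_w$ is even, entire of exponential type, and
nonzero for ${\rm Re}\,h\ne0$. Hadamard's theorem gives
\begin{equation}
\label{eq:had}
\langle e^{hX}\rangle_w=\prod_k(1+h^2/\theta_k^2)
\end{equation}
with real $\theta_k$, which proves (a).

For (b), let $f(h)=\langle s_oe^{hX}\rangle_w/\langle e^{hX}\rangle_w$
and ${\rm Re}\,h>0$. As a polynomial in $z_o$, $P_w$ has at most two
roots $a_k$, and $|a_k|\ge1$. Moreover $f=1-\sum_kz_o/(z_o-a_k)$. Each
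term of the sum has real part at most $1/2$, so ${\rm Re}\,f\ge0$. The
Schwarz-Pick lemma gives $f'(h)\le f(h)/h$ for $h>0$. Hence $f(h)/h$ is
nonincreasing, and $f(1)\le f'(0)$ because $f(0)=0$.
\end{pf}

\section{Ex-second-order regime: Exact equivalence to a random Ising
model}
\label{sec:3}

Introduce two Ising spins $\sigma_i,\sigma_i'=\pm1$ at each site, and
write
\begin{equation}
s_i=(\sigma_i+\sigma_i')/2,\qquad \tau_i=(\sigma_i-\sigma_i')/2 .
\end{equation}
Thus $\tau_i=\pm1$ at a vacancy and $\tau_i=0$ otherwise. For $y\le2$ a
ferromagnetic on-site coupling $\frac12\ln(2/y)\,\sigma_i\sigma_i'$
produces the correct vacancy weight~\cite{griffiths,gkp}. This already
includes the transition at $(\Delta,r)=(1,1/3)$, $T\simeq2.88$, of
Ref.~\cite{mbfp}. For $y>2$ the on-site coupling is antiferromagnetic.
We avoid it by coupling $\tau_i$ to a neighbor.

\begin{theorem}
\label{thm:map}
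Let $2\le y\le2\cosh(K/2)$. Take a finite volume with free boundary and
remove its isolated sites, which decouple. The BC weight of the
remaining sites is the marginal of an Ising weight in $(\sigma,\sigma')$
with nonnegative pair couplings. The Ising couplings across a bond
depend only on the $J_{ij}$ of that bond and of the adjacent bonds.
\end{theorem}

\begin{pf}
Define $b,b'\ge0$ by $2\cosh b=y$ and $\cosh b'=\cosh^2b$. Then
$b'\le2b\le K$.

Color each bond $\{i,i+e_a\}$ by $a$ and the parity of $i_a$, and order
the $2d$ colors. Bonds at the same site have different colors. Let each
site $i$ point along its present bond of lowest color, to a site
$\phi(i)$. Along successive pointers the color strictly decreases until
a \emph{pair} of sites pointing to each other is reached. The pointers
therefore form trees rooted at pairs.

Take the Ising weight $e^{\mathcal H}$, where
\begin{align}
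\mathcal H={}&\sum_{\langle ij\rangle}\frac{J_{ij}}{T}s_is_j
+b\sum_{i\ {\rm unpaired}}\tau_i\sigma_{\phi(i)}\nonumber\\
&+\sum_{{\rm pairs}\ \{i,j\}}
\big[b(\tau_is_j+\tau_js_i)+b'\tau_i\tau_j\big].
\end{align}
Fix $s$ and sum over $\tau$, starting from the leaves. An unpaired
vacancy gives $2\cosh b=y$, whatever the value of $\sigma_{\phi(i)}$. A
pair gives $1$, $2\cosh b=y$, or $4\cosh b'=y^2$ when it contains zero,
one, or two vacancies. The result is the BC weight.

It remains to expand $\mathcal H$ in Ising spins. Put $k=J_{ij}/T\ge K$.
Four times the couplings across a present bond are $(k,k,k,k)$ if it
carries no pointer, $(k+2b,k-2b,k,k)$ if it carries one, and
$(k+2b+b',k-b',k-b',k-2b+b')$ for a pair. All are nonnegative.
\end{pf}

A uniform field $h$ on $s$ is a uniform field $h/2$ on the Ising spins.
The two free energies thus have identical singularities, and every
thermodynamic exponent of the BC model in this region is an exponent of
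an Ising ferromagnet with finite-range correlated disorder. The mapping
is available at all temperatures if $\Delta\le J_-/2$.

The theorem also has a consequence for lines of fixed $\Delta/T$, the
parametrization of Ref.~\cite{gkp}. On such a line the pure transition
is first order if $\Delta/T$ is large~\cite{gkp}. Now dilute the bonds
as in Eq.~(\ref{eq:dil}), with $0<1-p_c/p<e^{-4b}$. By
Proposition~\ref{prop:order} and (G) the line still crosses the phase
boundary, and it does so at $K>2b$. The emerging transition is then
exactly that of a RIM. On these lines a new universality class would
contradict universality among short-range random Ising ferromagnets
themselves.

In the normalization of Ref.~\cite{mbfp}, however, the condition
$\Delta\le J_-/2$ gives only $\Delta\lesssim2$ for $p>p_c$. The range
$\Delta_t<\Delta<3$ needs a different argument.

\section{Ex-first-order regime: Disorder-induced rounding of the
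transition}
\label{sec:4}

Let $\mathcal R$ be the open region of the $(T,\Delta)$ plane in which
\begin{equation}
\label{eq:R}
e^{\Delta/T}<1+\cosh(J_-/T).
\end{equation}
It contains the region of Theorem~\ref{thm:map}.

\begin{theorem}
\label{thm:main}
The following statements hold in $\mathcal R$.

(i) For almost every $J$, every covariant Gibbs state is a mixture of
$\mu^+_J$ and $\mu^-_J$. In particular
$\mu^0_J=\frac12(\mu^+_J+\mu^-_J)$.

(ii) The zero-field quenched free energy is continuously differentiable
in $(T,\Delta)$. There is no latent heat and no jump of the vacancy
density. The free energy is also real-analytic in a uniform field
$h\ne0$.

(iii) At every point of the phase boundary and for all large $L$,
\begin{equation}
\label{eq:power}
\sum_{\|i\|_\infty=L}[\mu^0_J(s_0s_i)]_{av}\ge
\frac{T}{4d^2J_+}\,\frac{1}{(12L+12)^{d-1}} .
\end{equation}
No bound $[\mu^0_J(s_0s_i)]_{av}\le Ce^{-|i|/\xi}$ with fixed $C$ and
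$\xi$ holds along a sequence of parameters approaching that point.
\end{theorem}

\begin{corollary}
\label{cor:ex}
Take the distribution~(\ref{eq:dil}) with $p>p_c$ and $0\le\Delta<1/p$.
The system is ordered at low $T$ and disordered at high $T$. Every point
of the phase boundary with this $\Delta$ lies in $\mathcal R$ if
\begin{equation}
\label{eq:two}
p\Delta\le0.779\quad\text{or}\quad
1-p_c/p\le4^{-1/(1-p\Delta)} .
\end{equation}
Under the first condition all temperatures lie in $\mathcal R$.
\end{corollary}

\begin{pf}
The first assertion is Proposition~\ref{prop:order}. With $a=p\Delta$,
Eq.~(\ref{eq:R}) reads $\ln(1+\cosh K)>aK$. The difference of the two
sides is smallest at $\tanh(K/2)=a$, where it equals
\[
\ln2-(1+a)\ln(1+a)-(1-a)\ln(1-a).
\]
This decreases with $a$ and is positive at $a=0.779$.

For the second condition, Proposition~\ref{prop:order}(a) gives
$e^{-2K}\le1-p_c/p$ on the phase boundary. Hence $(1-a)K\ge\ln2$, and
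$e^{aK}\le e^K/2<1+\cosh K$.
\end{pf}

On the simple cubic lattice the first condition covers $\Delta=2.9$ for
$p_c<p\le0.268$. It covers the entire range $\Delta_t<\Delta<3$ for
$p_c<p\le0.259$. The second condition covers every
$\Delta<1/p_c\simeq4.02$, for $p$ close enough to $p_c$. The rest of
this Section proves Theorem~\ref{thm:main}.

\subsection{Lee-Yang property of extended clusters}
\label{sec:4a}

Put $Y=1+\cosh K$, so that Eq.~(\ref{eq:R}) reads $y<Y$. A single site
with $y>2$ is not LY. The next lemma shows that this defect shrinks
along any path.

\begin{lemma}
\label{lem:tree}
Let $y<Y$. There is an integer $\ell_0$ such that the BC weight with
couplings $K$ on any finite tree of diameter at least $\ell_0$ is
strictly LY. Moreover, the two-site weights
\begin{equation}
\label{eq:gadgets}
q(s_j)\,y^{1-s_i^2}e^{Ks_is_j},\qquad
q(s_i)q(s_j)\,e^{K's_is_j}
\end{equation}
are LY, the second for every $K'>0$.
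\end{lemma}

\begin{pf}
Say that a rooted weight has \emph{bound} $\lambda$ if $A\ne0$ and
$|B|\le\lambda|A|$ on the closed polydisc. A bound smaller than $2$
implies that the weight is strictly LY. Attaching the root by a bond $K$
to an external spin $t$ produces the polynomial
\[
W_t=e^{Kt}A+z_oB+e^{-Kt}z_o^2C .
\]
We claim that a bound $\lambda\in[2,Y]$ implies, on the closed polydisc,
\begin{equation}
\label{eq:claim}
W_1\ne0,\qquad |W_0|\le(\lambda/Y)\,|W_1| .
\end{equation}

Take $\gamma=2\cosh K$, which exceeds $Y$. Then $\Phi_\gamma$ has no
zero in the closed polydisc, and
$W_1=e^K\Phi_\gamma+e^{-K}\Phi^*_\gamma$. So $W_1\ne0$ by
Lemma~\ref{lem:crit}.

By the maximum principle it suffices to prove the inequality on the
torus. There Eq.~(\ref{eq:sym}) shows that $A/\pi$ and $z_o^2C/\pi$ are
complex conjugates and that $z_oB/\pi$ is real. Write
$A/\pi=|A|e^{i\theta}$, $z_oB/\pi=|A|v$, and $u=\cos\theta$, so that
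$|u|\le1$ and $|v|\le\lambda$. Direct expansion gives
\begin{align*}
|W_0/A|^2&=(2u+v)^2,\\
|W_1/A|^2&=(2u+v)^2+4(Y-2)(uv+Y).
\end{align*}
We must therefore show that
\[
(Y^2-\lambda^2)(2u+v)^2\le4\lambda^2(Y-2)(uv+Y).
\]
The left side minus the right side is convex in $u$ and in $v$
separately, so only $u=\pm1$, $v=\pm\lambda$ need be checked. For
$uv=\lambda$ it suffices that
\[
(Y-\lambda)(\lambda+2)^2\le4\lambda^2(Y-2),
\]
which holds because $\lambda\ge2$. For $uv=-\lambda$ it suffices that
$(Y+\lambda)(\lambda-2)^2\le4\lambda^2(Y-2)$. This holds because the
left side equals
\[
(Y-2)(\lambda-2)^2+(\lambda^2-4)(\lambda-2)\le2\lambda^2(Y-2).
\]
This proves Eq.~(\ref{eq:claim}).

Now let $\bar y=\max(y,2)$ and $\kappa=\bar y/Y<1$. A one-site tree has
bound $\bar y$. If the root of a tree has subtrees labeled by $k$, then
\[
A=\prod_kW^{(k)}_1,\qquad B=y\prod_kW^{(k)}_0 .
\]
Suppose the subtrees have bounds $\lambda_k\in[2,\bar y]$. By
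Eq.~(\ref{eq:claim}) the tree has bound
$y\prod_k(\lambda_k/Y)\le\kappa\min_k\lambda_k$. By induction, a tree of
height $n\ge1$ has bound $\max(2\kappa,\kappa^n\bar y)$. Choose
$\ell_0\ge1$ with $\kappa^{\ell_0}\bar y<2$, and root the tree at an end
of a longest path.

The first weight in Eq.~(\ref{eq:gadgets}) is a two-site tree whose root
$j$ has vacancy weight $2$. It has bound $2\bar y/Y<2$. The second is
the same with $y=2$ and $K=K'$.
\end{pf}

\begin{lemma}
\label{lem:graph}
Let $y<Y$. Consider a finite graph of present bonds and a family of
disjoint trees in it, such that every component contains at least one of
the trees. Suppose that on each tree the BC weight with couplings $K$,
multiplied by a positive even factor $F_k$, is LY. Then the BC weight of
the whole graph, multiplied by $\prod_kF_k$, is LY. In particular, every
connected graph of diameter at least $\ell_0$ is LY.
\end{lemma}

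\begin{pf}
Start from the product of the tree weights. Attach the remaining sites
one at a time, using Lemma~\ref{lem:comp} and the first weight in
Eq.~(\ref{eq:gadgets}). Insert the remaining bonds and the excess
couplings $J_{ij}/T-K$ using the second weight. For the last assertion
apply Lemma~\ref{lem:tree} to a spanning tree.
\end{pf}

The limiting threshold $\Delta=J_-$ cannot be improved for trees. For
$\Delta>J_-$ the empty configuration of a tree with couplings $J_-$
dominates as $T\to0$. Its total spin $M$ then obeys
$\langle M^4\rangle\ge\langle M^2\rangle>3\langle M^2\rangle^2$, which
is incompatible with Eq.~(\ref{eq:had}).

\subsection{Absence of phase coexistence}
\label{sec:4b}

We prove part (i). If there is no infinite cluster of present bonds, the
Gibbs state is unique. Otherwise there is almost surely exactly one such
cluster~\cite{akn}, which we call $\mathcal C$. Define
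\[
M_\ell=\sum_{i\in\Lambda_\ell\cap\mathcal C}s_i,\qquad
\bar m=\lim_{\ell\to\infty}M_\ell/|\Lambda_\ell| ,
\]
with $\bar m=0$ if the limit does not exist. For a covariant Gibbs state
$\nu$ the joint law of $(J,s)$ is translation invariant. By the ergodic
theorem the limit exists almost surely and in $L^1$. Spins in finite
clusters have mean zero, so
\begin{equation}
a(\nu):=[\nu_J(\bar m)]_{av}=[\nu_J(s_0)]_{av}.
\end{equation}
Call $\nu$ \emph{positive} if $\bar m\ge0$ almost surely.

\begin{lemma}
\label{lem:key}
In $\mathcal R$, all positive covariant Gibbs states have the same value
of $a(\nu)$.
\end{lemma}

\begin{pf}
Fix $\ell$ and $R\ge\ell+\ell_0$. Tile the lattice by translates of
$\Lambda_R$, and let $Q_k$ be the translate of $\Lambda_\ell$ at the
center of tile $k$. Call the tile \emph{good} if $Q_k\cap\mathcal C$ is
nonempty and lies in a single component of the present bonds inside the
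tile. That component reaches the boundary of the tile. Any spanning tree
of it thus has diameter at least $\ell_0$ and is strictly LY by
Lemma~\ref{lem:tree}. Choose one such tree in each good tile, and put
$M^{(k)}=\sum_{i\in Q_k\cap\mathcal C}s_i$.

Only finitely many trees and subsets of them occur, up to translation.
By Lemma~\ref{lem:crit} there is an $\epsilon>0$, depending on $R$ but
not on $J$, such that each tree weight remains LY when multiplied by
$e^{-\epsilon|M^{(k)}|}$.

Let $\Lambda$ be a cube made of tiles, and define
\begin{align}
U_h&=\epsilon\sum_{k\ {\rm good}}\big(hM^{(k)}-|M^{(k)}|\big),\\
F(h)&=\ln\langle e^{U_h}\rangle^0_\Lambda ,
\end{align}
where the sum runs over the tiles in $\Lambda$. Components that contain
none of the chosen trees drop out of $F$. By Lemmas~\ref{lem:graph}
and~\ref{lem:cons}(a), $F$ is concave in $h^2$. Also $F(1)\le0$, because
$U_1\le0$.

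Let $n_\Lambda$ be the number of bonds leaving $\Lambda$. With any
boundary spins, the state in $\Lambda$ has density at most
$e^{2n_\Lambda J_+/T}$ with respect to the free state. Every Gibbs state
$\nu_J$ therefore satisfies
\[
F(h)\ge\ln\nu_J(e^{U_h})-\frac{2n_\Lambda J_+}{T}
\ge\nu_J(U_h)-\frac{2n_\Lambda J_+}{T},
\]
the second step being Jensen's inequality.

Take two positive states $\nu,\nu'$, and let $h_\pm=\sqrt{1\pm t}$ with
$0<t<1$. Concavity gives
\begin{align*}
0&\ge2F(1)\ge F(h_+)+F(h_-)\\
&\ge\nu_J(U_{h_+})+\nu'_J(U_{h_-})-4n_\Lambda J_+/T .
\end{align*}
Average over $J$, divide by $\epsilon$ and by the number of tiles, and
let $\Lambda\uparrow\mathbb Z^d$. The boundary term disappears, and so
does all dependence on $\epsilon$.

Next let $R\to\infty$. By uniqueness of $\mathcal C$, the probability
that $\Lambda_\ell$ meets $\mathcal C$ but the central tile is not good
tends to zero. We obtain
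\[
\big[\nu_J(h_+M_\ell-|M_\ell|)+\nu'_J(h_-M_\ell-|M_\ell|)\big]_{av}\le0 .
\]
Divide by $|\Lambda_\ell|$ and let $\ell\to\infty$. Since $\bar m\ge0$
in both states,
\[
(h_+-1)\,a(\nu)\le(1-h_-)\,a(\nu') .
\]
Dividing by $t$ and let $t\to0$ to get $a(\nu)\le a(\nu')$. The two
states can be exchanged, so equality holds.
\end{pf}

Now let $\nu$ be any covariant Gibbs state. Let $\tilde\nu$ be obtained
from it by reversing all spins on the event $\{\bar m<0\}$. For fixed
$J$ this is a tail event. Restriction to a tail event and spin reversal
both preserve the Gibbs property~\cite{georgii}. Thus $\tilde\nu$ is a
positive covariant Gibbs state, with
$a(\tilde\nu)=[\nu_J(|\bar m|)]_{av}$. Lemma~\ref{lem:key} gives
\[
a(\tilde\nu)=a(\tilde\mu^+)=[\mu^+_J(|\bar m|)]_{av}\ge m .
\]
On the other hand $\tilde\nu_J(s_i)\le\mu^+_J(s_i)$ for every $i$, by
(F). The one-point functions therefore agree almost surely, and
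$\tilde\nu_J=\mu^+_J$.

This writes the extremal state $\mu^+_J$ as the sum of two unnormalized
Gibbs states: the restriction of $\nu_J$ to $\{\bar m\ge0\}$, and the
reversal of its restriction to $\{\bar m<0\}$. Both must be multiples of
$\mu^+_J$. Hence $\nu_J$ is a mixture of $\mu_J^\pm$. For $\mu^0_J$ the
two weights are equal by symmetry. Part (i) is proved.

\subsection{Smoothness of the free energy}
\label{sec:4c}

For part (ii), use the variables $1/T$ and $\Delta/T$. Up to sign, the
derivatives of $|\Lambda|^{-1}[\ln Z^0_\Lambda]_{av}$ are the sums per
site of $[J_{ij}\langle s_is_j\rangle^0_\Lambda]_{av}$ and
$[\langle s_i^2\rangle^0_\Lambda]_{av}$. By (G), each term far from the
boundary lies between its value in a fixed surrounding box and its value
in $\mu^0_J$. The derivatives therefore converge pointwise and boundedly
to the corresponding averages in $\mu^0_J$.

These averages are increasing limits of continuous functions, so they
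are lower semicontinuous. The averages in $\mu^+_J$ are decreasing
limits, so they are upper semicontinuous. The observables are even, and
by part (i) the two sets of averages coincide in $\mathcal R$. They are
therefore continuous there. Integrating the derivatives shows that the
limiting free energy is continuously differentiable.

Now add a uniform field $h$, in units of $T$. By Lemma~\ref{lem:graph},
a component with $N$ sites and diameter at least $\ell_0$ has partition
function
\[
Z_+e^{Nh}\prod_{k=1}^{2N}(1-e^{-h}/a_k),\qquad |a_k|\ge1 ,
\]
where $\ln Z_+=O(N)$. Its logarithm per site is analytic and locally
uniformly bounded for ${\rm Re}\,h>0$. The other components have bounded
size and bounded couplings. Their logarithms are analytic and uniformly
bounded in a complex neighborhood of any real $h$. Vitali's theorem
gives analyticity of the limit for $h>0$, and symmetry gives it for
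$h<0$.

\subsection{Divergence of the correlation length}
\label{sec:4d}

For part (iii) we use a finite-size recursion of the kind known for
monotone systems~\cite{mo}. Let
$\psi(L)=[\langle s_0\rangle^+_{\Lambda_L}]_{av}$, and let $S$ be the
set of outer neighbors of $\Lambda_{2L+1}$.

Couple the plus and minus states of $\Lambda_{3L+2}$ monotonically. By
(F), they disagree somewhere on $S$ with probability at most
$2\sum_{j\in S}\langle s_j\rangle^+_{j+\Lambda_L}$. The conditional
means of $s_0$, given the respective spins on $S$, are equal when those
spins agree. Otherwise they differ by at most
$2\langle s_0\rangle^+_{\Lambda_L}$. Hence
\[
\langle s_0\rangle^+_{\Lambda_{3L+2}}\le
2\langle s_0\rangle^+_{\Lambda_L}
\sum_{j\in S}\langle s_j\rangle^+_{j+\Lambda_L}.
\]
In each product the two factors depend on disjoint sets of bonds. Since
$|S|=2d(4L+3)^{d-1}$, averaging gives
\[
\psi(3L+2)\le4d\,(4L+4)^{d-1}\psi(L)^2 .
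\]
Thus $x(L)=4d(12L+12)^{d-1}\psi(L)$ satisfies $x(3L+2)\le x(L)^2$. If
$x(L)<1$ for one $L$, then $\psi\to0$ and $m=0$. So $x(L)\ge1$ for all
$L$ wherever $m>0$. By continuity in finite volume, the same holds on
the phase boundary.

Let $L\ge\ell_0$. The component of the origin in $\Lambda_L$ either does
not reach the boundary, in which case
$\langle s_0\rangle^+_{\Lambda_L}=0$, or is LY by
Lemma~\ref{lem:graph}. The plus boundary acts on the free system as a
nonnegative field, of size at most $dJ_+/T$, at the sites with
$\|i\|_\infty=L$. Lemma~\ref{lem:cons}(b) and (G) give
\[
\langle s_0\rangle^+_{\Lambda_L}\le
\frac{dJ_+}{T}\sum_{\|i\|_\infty=L}\mu^0_J(s_0s_i).
\]
Averaging and using $x(L)\ge1$ proves Eq.~(\ref{eq:power}).

Finally, $[\mu^0_J(s_0s_i)]_{av}$ is lower semicontinuous in the
parameters. A uniform exponential bound along a convergent sequence
would pass to the limit and contradict Eq.~(\ref{eq:power}). This
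completes the proof of Theorem~\ref{thm:main}.

\section{Summary and Conclusions}
\label{sec:5}

\begin{table*}
\caption{\label{tab:1}Results for the random-bond BC model. The third
column gives the crystal fields reached as $T\to0$. The fourth evaluates
this range for the distribution~(\ref{eq:dil}) on the simple cubic
lattice as $p\downarrow p_c$. The pure transition is first order for
$2.848\lesssim\Delta<3$.}
\begin{ruledtabular}
\begin{tabular}{llll}
Result & Region & $T\to0$ & $p\downarrow p_c$\\
\hline
Mapping onto an Ising ferromagnet~\cite{griffiths,gkp}
 & $e^{\Delta/T}\le2$ & $\Delta\le0$ & $\Delta\le0$\\
Mapping onto a RIM (Theorem~\ref{thm:map})
 & $e^{\Delta/T}\le2\cosh(J_-/2T)$ & $\Delta\le J_-/2$
 & $\Delta\lesssim2.01$\\
No coexistence or latent heat, $\xi=\infty$ (Theorem~\ref{thm:main})
 & $e^{\Delta/T}<1+\cosh(J_-/T)$ & $\Delta<J_-$
 & $\Delta\lesssim4.02$\\
\end{tabular}
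\end{ruledtabular}
\end{table*}

Table~\ref{tab:1} compares the regions treated here with the known Ising
region. Reference~\cite{mbfp} gave finite-size evidence that bond
randomness rounds the first-order transition of the $d=3$ BC model at
one crystal field. We have proved rounding in the thermodynamic limit
along the whole first-order segment, for sufficiently strong dilution at
the same mean coupling. The ordered phase survives. The latent heat, the
density jump, and the coexistence with a paramagnetic phase disappear,
as do the first-order wings in a magnetic field, and the correlation
length becomes infinite.

There is also an exact finite-size statement that simulations can use.
In $\mathcal R$, let $M$ be the total spin of the components of diameter
at least $\ell_0$ in a sample with free or periodic boundaries.
Equation~(\ref{eq:had}) gives
$\langle M^4\rangle\le3\langle M^2\rangle^2$. Its Binder cumulant is
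thus nonnegative for every sample and size, so the negative minimum
typical of a first-order transition cannot occur.

Three questions remain open. First, we prove rounding in the sense of
Aizenman and Wehr, together with an infinite correlation length, but we
do not prove that $m$ vanishes on the phase boundary. A jump of $m$
without latent heat and without phase coexistence is not excluded. For
the pure Ising model it is ruled out with the help of reflection
positivity~\cite{ads}, which randomness destroys. Second, our
ex-first-order results require the weak bonds to vanish. The point
$(\Delta,r)=(2.9,1/3)$, $T\simeq1.68$, of Ref.~\cite{mbfp} lies outside
$\mathcal R$, and we do not locate the threshold amount of disorder.
Third, we do not determine exponents. Theorem~\ref{thm:map} identifies
the transition with that of a RIM on strongly diluted lines of fixed
$\Delta/T$, including lines on which the pure transition is first order.
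Whether a distinct universality class occurs at $\Delta=2.9$ is not
decided by these results.

\end{document}
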